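\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gs}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{The nodal count determines a metric graph with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34B45, 34A55, 81Q35}

\begin{abstract}
  We show that one can count the shape of a quantum graph.  Among
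  simple graphs with rationally independent edge lengths, a graph which
  is not a tree is determined, up to a common rescaling of its edges,
  by the numbers of nodal domains of its eigenfunctions.  No eigenvalue
  needs to be known, and the nodal counts of two different graphs
  disagree on a set of indices of positive lower density.  Trees must be
  excluded, because they all have the same nodal count.

  The proof recovers from the nodal sequence certain algebraic
  varieties on which an eigenfunction vanishes at a vertex, and then
  recovers the graph from these varieties.  An example shows that the
  result fails if multiple edges are allowed.
\end{abstract}

\maketitle

\section{Introduction}

By Sturm's theorem the $n$-th mode of a string has $n$ nodal domains,
whatever the string.  For a membrane only Courant's inequality
$\nu_n\le n$ survives, and the sequence $\nu_1,\nu_2,\ldots$ of nodal
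counts depends on the shape.  This led Smilansky and his collaborators
\cite{GSS05,GKS06} to ask whether one can \emph{count} the shape of a
drum, that is, recover it from this sequence of integers.  Positive
answers are known in classes with explicit eigenfunctions, such as
rectangles and flat tori of low dimension \cite{Kla09}.

What does the nodal count know about a metric graph?  If the graph is a
tree it knows nothing, since $\nu_n=n$ for every generic eigenfunction
\cite{PPA96,Sch06}.  For a graph with $\ell$ independent cycles,
generic eigenfunctions satisfy
\begin{equation}
  \label{eq:bounds}
  n-\ell\le\nu_n\le n.
\end{equation}
The upper bound is due to Gnutzmann, Smilansky and Weber \cite{GSW04}
and the lower bound to Berkolaiko \cite{Ber08}.  All the information is
therefore contained in the bounded sequence $n-\nu_n$, which for a graph
with one cycle is a sequence of zeros and ones.

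Band \cite{Ban14} proved that this sequence detects whether the graph is
a tree.  Alon, Band and Berkolaiko \cite{ABB18} proved that, for
rationally independent edge lengths, its mean is $\ell/2$, so the number
of cycles can be counted.  The spectrum is known to give much more.
Gutkin and Smilansky \cite{GS01} showed that it determines a simple graph
with rationally independent lengths; see also \cite{KN05}.

In this paper we prove the nodal counterpart of the theorem of Gutkin
and Smilansky.  In the same class of graphs, as soon as there is one
cycle, the nodal count determines the connectivity and the ratios of all
edge lengths.  This includes the edges which lie on no cycle.  In
particular, the nodal count determines the spectrum of the Laplacian up
to a factor.

Section~\ref{sec:main} fixes the setting, states the theorem and
compares it with earlier work.  Section~\ref{sec:proofs} contains the
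proof and closes with an example concerning multiple edges.  The
Appendix verifies that a bounded potential has no effect on the argument.

\section{The main result}
\label{sec:main}

\subsection{Definitions from graph theory}

All graphs $G=(\V,\E)$ are finite and connected.  We write $E=|\E|$,
$d_v$ for the degree of a vertex $v$, and $\ell=|\E|-|\V|+1$.  A vertex
of degree one is a \emph{boundary} vertex.  A graph is \emph{simple} if
it has no loops and no multiple edges.

\begin{definition}
  Regard $G$ as a topological space.  The \emph{branches} at a vertex
  $v$ are the closures of the components of $G\setminus\{v\}$.  If there
  is more than one branch, $v$ is a \emph{cut vertex}.
\end{definition}

A vertex $v$ lies on a cycle if and only if some branch has at least two
edges at $v$.  A branch at a cut vertex determines that vertex, which is
the only one it shares with the remaining edges.  We write $G-v$ for the
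graph with $v$ and its edges deleted, and $G/C$ for the graph with a
cycle $C$ contracted to a vertex.

\subsection{Functions on metric graphs}

A metric graph $\Gamma=(G,L)$ is a graph with a length $L_e>0$ on each
edge.  We consider the operator $H=-\frac{d^2}{dx^2}+q$, where $q$ is
real, measurable and bounded, with the standard vertex conditions
\begin{equation}
  \label{eq:kirch}
  f \text{ is continuous at } v,\qquad
  \partial f(v):=\sum_{e\ni v}f_e'(v)=0.
\end{equation}
The derivatives are directed away from $v$.  The second equation is the
Kirchhoff condition; at a boundary vertex it is the Neumann condition.

The eigenvalues $\lambda_1\le\lambda_2\le\ldots$ are listed with
multiplicity.  An index $n$ is \emph{generic} if $\lambda_n$ is simple
and its eigenfunction vanishes at no vertex.  For such $n$ we denote by
$\phi_n$ the number of zeros of the eigenfunction, and by $\nu_n$ the
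number of components of their complement.  For large $n$ every edge
contains a zero, all the components are trees, and so
\begin{equation}
  \label{eq:euler}
  \nu_n=\phi_n+1-\ell.
\end{equation}

\subsection{Assumptions and results}

A vertex of degree two can be erased without changing $H$, so we exclude
such vertices.

\begin{assumption}
  \label{ass}
  The graph is simple and has no vertices of degree two, and its edge
  lengths are linearly independent over $\Q$.
\end{assumption}

Under this assumption the generic indices of the Laplacian have density
one \cite{ABB18}.  Multiplying all lengths by a constant does not change
the nodal count of the Laplacian.  We call two metric graphs
\emph{similar} if they become isometric after such a rescaling.

\begin{theorem}
  \label{thm:main}
  Let $\Gamma$ and $\Gamma'$ be metric graphs, each satisfying
  Assumption~\ref{ass}, and let $\nu_n$ and $\nu_n'$ be the nodal counts
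  of Schr\"odinger operators $H$ and $H'$ on them.  Suppose that $\Gamma$
  is not a tree.  Then either $\Gamma$ and $\Gamma'$ are similar, or the
  set
  \begin{equation}
    \label{eq:set}
    \{n:\ n \text{ is generic for both } H \text{ and } H',
    \ \ \nu_n\ne\nu_n'\}
  \end{equation}
  has positive lower density in $\mathbb{N}$.
\end{theorem}

\begin{remark}
  No relation between the two graphs is assumed.  They may have different
  numbers of edges, and the lengths of one may depend rationally on those
  of the other.  The theorem holds for all rationally independent
  lengths, with no further exceptional set.  The same proof applies to
  $\phi_n$ in place of $\nu_n$.
\end{remark}

The closest earlier results are those of \cite{Ban14} and \cite{ABB18},
which recover $\ell$.  Band, Shapira and Smilansky \cite{BSS06} showed
that nodal counts distinguish particular isospectral pairs, and Band,
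Berkolaiko and Smilansky \cite{BBS12} expressed the nodal count of one of
these graphs through its edge lengths.  In the other direction, Juul and
Joyner \cite{JJ18} used edges of equal length to construct different
graphs with the same spectrum and the same nodal count.

Several of our tools come from earlier work.  The scattering form of the
secular equation is due to Kottos and Smilansky \cite{KS99}, and the flow
on the torus of edge phases to Barra and Gaspard \cite{BG00}.  The nodal
count was treated as a function on the secular manifold in
\cite{Ban14,ABB18}.  The algebraic study of this manifold was proposed by
Colin de Verdi\`ere \cite{CdV15}, who asked about its irreducibility and
the dimension of its singular set.  Irreducibility was settled by Kurasov
and Sarnak, see \cite{Kur24}, and was applied to the vanishing of
eigenfunctions by Alon \cite{Alo22}.  We prove the facts of this kind
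that we need in Lemmas~\ref{lem:poly} and~\ref{lem:codim}.

\section{Proofs}
\label{sec:proofs}

The nodal count samples a piecewise constant function on the secular
manifold.  This function can jump only where an eigenfunction vanishes at
a vertex, which happens on certain varieties of codimension two in the
torus.  We call them \emph{walls} and describe them in
Sections~\ref{sec:secular}--\ref{sec:visible}.  Since the eigenvalues
are unknown, the nodal count shows a wall only up to sliding its points
along the flow.  In Section~\ref{sec:match} we prove that no sliding is
possible.  The graph is then reconstructed from its walls in
Sections~\ref{sec:cut} and~\ref{sec:nocut}.

Sliding is excluded by the following theorem \cite{Ax71}.

\begin{theorem}[Ax]
  \label{thm:ax}
  Let $u_1,\ldots,u_\rho$ be holomorphic functions on a connected open
  subset of $\C^N$, linearly independent over $\Q$ modulo constants.  Then
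  \[
    \trdeg_\C\C(u_1,\ldots,u_\rho,e^{u_1},\ldots,e^{u_\rho})
    \ge\rho+\operatorname{rank}(\partial u_i/\partial t_j).
  \]
\end{theorem}

We also use two standard bounds for determinantal loci.  The set where a
holomorphic $(N+1)\times N$ matrix has a kernel has codimension at most
$2$ at each of its points.  The set where a holomorphic symmetric matrix
has corank at least two has codimension at most $3$ at each of its
points.  A statement about a \emph{general} point of an irreducible
variety is one that holds outside a proper subvariety.

\subsection{The secular variety}
\label{sec:secular}

Attach to each edge a complex number $x_e$ and put $z_e=e^{ix_e}$.  We
use $x$ and $z$ interchangeably as coordinates on the torus
$(\C^*)^\E$, and call a point \emph{real} if $x$ is real.  A
\emph{solution} at $x$ is a family of functions $f_e(s)$, with $s$
running from $0$ to $x_e$, which satisfy $f_e''+f_e=0$ and
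\eqref{eq:kirch}.  Thus the eigenfunctions of the Laplacian with
eigenvalue $k^2>0$ correspond to the solutions at $x=kL$.

We identify a solution with its Cauchy data at the vertices, or with the
amplitudes
\[
  a_{e,v}=\tfrac12\big(f(v)+if_e'(v)\big),\qquad
  b_{e,v}=\tfrac12\big(f(v)-if_e'(v)\big).
\]
In these terms the equations are
\begin{equation}
  \label{eq:scatter}
  b_{e,v}=\frac2{d_v}\sum_{k\ni v}a_{k,v}-a_{e,v},\qquad
  a_{e,u}=z_e\,b_{e,v}\quad\text{for } e=uv,
\end{equation}
or $a=U(z)a$.  Here $U(z)$ is a diagonal matrix, containing each $z_e$
twice, times a real orthogonal matrix.  We denote the space of solutions
by $\K(z)$ and put
\[
  P_G(z)=\det\big(I-U(z)\big).
\]
The reflection coefficient $r_v=2/d_v-1$ is non-zero when $d_v\ne2$.  In
auxiliary graphs we also allow the Dirichlet condition at a boundary
vertex, where $b=-a$ and $r_v=-1$.

\begin{lemma}
  \label{lem:poly}
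  Let $G$ be a graph without vertices of degree two, with a Neumann or
  Dirichlet condition at each boundary vertex.
  \begin{enumerate}
  \item $P_G$ is square-free and $P_G(0)=1$.  Its Newton polytope is
    symmetric about $(1,\ldots,1)$, and the cone of this polytope at the
    vertex $0$ is the positive orthant.
  \item Let $G$ be simple with more than one edge.  Then
    $P_G(z_1^N,\ldots,z_E^N)$ is irreducible for every $N\ge1$.  The
    graph $G$, with its edges labelled, is determined by
    $P_G(\zeta_1z_1,\ldots,\zeta_Ez_E)$ for any unknown $\zeta_e\ne0$.
    The polynomial $P_G$ itself also determines the boundary conditions.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The polynomial $P=P_G$ has degree at most two in each variable, and
  orthogonality gives $P(z)=\pm P(1/z)\prod_ez_e^2$.  If all variables
  except $z_e$ are set to zero, $P$ becomes
  \begin{equation}
    \label{eq:axis}
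    1-r_ur_vz_e^2\qquad\text{or}\qquad
    (1-z_e)\big(1-(4/d_v-1)z_e\big),
  \end{equation}
  according as $e$ joins distinct vertices $u,v$ or is a loop at $v$.
  These polynomials are non-constant and have simple roots.  If the
  square of a polynomial involving $z_e$ divided $P$, the restriction
  would be constant or have a double root.  This proves (1).

  Now let $G$ be simple.  Let $e=uv$ and $e'=u'v$ be adjacent edges, and
  put $r=r_v$, $t=2/d_v$.  Setting the other variables to zero in
  $P(z^N)$ gives
  \[
    (1-rX)(1-rY)-t^2XY,\qquad X=r_uz_e^{2N},\quad Y=r_{u'}z_{e'}^{2N}.
  \]
  The coefficient of $Y$ is coprime to $1-rX$, which has simple roots in
  $z_e$.  By Eisenstein's criterion the restriction is irreducible.  It
  has the full degree $2N$ in both variables.  Hence a factor of $P(z^N)$
  which involves $z_e$ has degree $2N$ in both $z_e$ and $z_{e'}$.  As
  $G$ is connected, this factor is the whole polynomial.

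  For non-adjacent edges the restriction to two variables factorizes, so
  adjacency can be read off.  Three pairwise adjacent edges form a
  triangle exactly when the product of their variables occurs in $P$.
  Both tests are unaffected by rescaling the variables.  The sets of
  edges at the non-boundary vertices are the maximal sets of pairwise
  adjacent edges which contain no triangle, and they determine $G$.
  Finally, \eqref{eq:axis} gives $r_u=\pm1$ at each boundary vertex.
\end{proof}

From here to the end of Section~\ref{sec:visible}, $G$ is simple, has
more than one edge, has no vertices of degree two, and carries the
conditions \eqref{eq:kirch}.  We define the following subvarieties of
$(\C^*)^\E$:
\begin{gather*}
  \Sigma=\{P_G=0\},\qquad \Sigma_2=\{\dim\K\ge2\},\\
  Z_v=\{z:\ f(v)=0\text{ for some }0\ne f\in\K(z)\},\qquad
  Z=\bigcup_vZ_v.
\end{gather*}
Note that $\Sigma_2\subset Z_v$ for every $v$.  At real points $U$ is
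unitary, and its eigenphases increase with positive speed along any
direction with positive coordinates.  So near a real point with
$\dim\K=1$ the hypersurface $\Sigma$ is smooth and transversal to all
such directions.

If all $\sin x_e$ are non-zero, a solution is determined by its vertex
values.  Then $\K$ is the kernel of the symmetric matrix $M(x)$ with
quadratic form
\begin{equation}
  \label{eq:M}
  \sum_{e=uv}\Big(\big(f(u)^2+f(v)^2\big)\cot x_e-2f(u)f(v)\csc x_e\Big).
\end{equation}

Equations \eqref{eq:scatter}, written homogeneously, make sense on
$(\mathbb{P}^1)^\E$.  We call an edge \emph{open} if $z_e\in\{0,\infty\}$
and \emph{intact} otherwise.  An open edge imposes the condition
$f_e'=if$ (if $z_e=0$) or $f_e'=-if$ (if $z_e=\infty$) at each of its
ends.  The Kirchhoff condition gives two rules.
\begin{itemize}
\item[(R1)] Suppose $f(v)=0$ and $f_k'(v)=0$ for all intact edges $k\ne e$
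  at $v$.  Then $f_e'(v)=0$.  If $e$ is intact, the Cauchy data at its
  other end vanish too.
\item[(R2)] Suppose all edges at $v$ are open, $j$ of them with
  $z_e=\infty$.  Then $f(v)=0$ unless $d_v=2j$.
\end{itemize}
We apply them as follows.  If $Y\subset(\C^*)^\E$ is irreducible of
codimension at most two, there are two edges $e,e'$ such that the
remaining coordinates are algebraically independent on $Y$.  The closure
of $Y$ in $(\mathbb{P}^1)^\E$ then contains a point with any prescribed
values of those coordinates.  We call $e,e'$ a \emph{dependent pair}
for $Y$.

\begin{lemma}
  \label{lem:codim}
  Every component of $\Sigma_2$ has codimension $3$, and every component
  of $Z_v$ has codimension $2$.
\end{lemma}

\begin{proof}
  Near any point, $\K$ is the kernel of a holomorphic symmetric matrix:
  use \eqref{eq:M} after inserting a vertex at distance $\pi/2$ along each
  edge with $\sin x_e=0$.  So $\Sigma_2$ has codimension at most $3$
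  everywhere.  Suppose a component has codimension at most $2$, with
  dependent pair $e,e'$.  Take a path whose first edge is $e$ and whose
  last edge is $e'$.  Prescribe $z_k=1$ on its other edges and $z_k=0$ off
  the path.  Whatever $z_e$ and $z_{e'}$ are, deleting those of $e,e'$
  which are open leaves a subpath, possibly a single vertex.  By (R2) a
  solution vanishes at all vertices off this subpath.  By (R1) it is
  determined by its value at one end of the subpath.  Thus $\dim\K\le1$,
  a contradiction.

  The set $Z_v$ has codimension at most $2$ by the determinantal bound.
  Let $e$ be an edge at $v$ and consider a root of \eqref{eq:axis} on the
  $z_e$-axis.  It lies in the closure of $\Sigma$, and by (R1) and (R2) a
  non-zero solution there has $f(v)\ne0$.  Hence $Z_v$ is a proper
  subvariety of the irreducible hypersurface $\Sigma$.
\end{proof}

\subsection{Walls}
\label{sec:walls}

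A \emph{wall} is an irreducible component of $Z$.  By
Lemma~\ref{lem:codim}, at a general point of a wall the solution is
unique up to a factor.

For a branch $K$ at a vertex $c$, let $K^\circ$ be the graph obtained from
$K$ by detaching its edges at $c$ from one another and imposing Dirichlet
conditions at the new boundary vertices.  Put $D_K=P_{K^\circ}$.  If $K$
is a single edge $e$, then $D_K=1+z_e^2$.  Otherwise $D_K$ is irreducible.

\begin{proposition}
  \label{prop:class}
  Each wall $Y$ has a vertex $c$, its \emph{root}, with the following
  property.  The solution at a general point of $Y$ is supported on one
  or two branches at $c$, and $c$ is the only vertex of these branches at
  which it vanishes.
\end{proposition}

\begin{proof}
  Let $A\ne\emptyset$ be the set of vertices at which the general solution
  vanishes, and let $e,e'$ be a dependent pair.  At every point of the
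  closure of $Y$ there is a non-zero solution vanishing on $A$.

  We claim that there are no vertex-disjoint paths $\gamma,\gamma'$,
  possibly of length zero and using neither $e$ nor $e'$, which lead from
  $A$ to an end $u$ of $e=uw$ and to an end $u'$ of $e'=u'w'$
  respectively.  Suppose there are, and choose them with the least total
  length.  Then $w\notin\gamma$ and $w'\notin\gamma'$.  We cannot have both
  $w\in\gamma'$ and $w'\in\gamma$.  Indeed, stopping the paths at $w$ and
  $w'$ would give a shorter pair, because $e$ and $e'$ are not parallel.
  By symmetry assume that $w'\notin\gamma$.

  Prescribe $z_k=1$ on $\gamma\cup\gamma'$ and $z_k=0$ on all other edges
  except $e,e'$.  Let $f$ be a solution vanishing on $A$.  By (R1), $f$
  vanishes along $\gamma$, and also on $e$ if $e$ is intact.  By (R1)
  again it vanishes along $\gamma'$, and on $e'$ if $e'$ is intact.  By
  (R2) it vanishes at all the remaining vertices, which is a
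  contradiction, unless $w=w'$ and $d_w=4$.

  In that case take a third edge $k=wy$.  If $y\notin\gamma\cup\gamma'$,
  prescribe $z_k=1$ instead of $z_k=0$.  This merges $w$ and $y$ into a
  vertex of degree $d_y+2\ne4$, and the argument goes through.  Otherwise
  we may assume $y\in\gamma'$, and $y\ne u'$ because $G$ is simple.
  Replace the part of $\gamma'$ after $y$ by the edge $k$, so that the
  two ends of $e'$ exchange their roles.  The argument again goes through,
  and now no remaining vertex belongs to both $e$ and $e'$.  The claim is
  proved.

  By Menger's theorem, one point of the graph subdivided at the midpoints
  of $e$ and $e'$ meets all paths from $A$ to these midpoints.  We may
  take it to be a vertex $c$ of $G$: if it is a midpoint, its edge is a
  bridge, and the end on the side of $A$ serves as well.  The branches at
  $c$ containing $e$ or $e'$ thus contain no vertex of $A\setminus\{c\}$.

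  The coordinates of any other branch $K$ are algebraically independent
  on $Y$.  So at a general point
  \begin{equation}
    \label{eq:other}
    D_K\ne0,\qquad g_K\text{ vanishes at no vertex of }K,
  \end{equation}
  where $g_K$ is the solution on $K$ with the condition at $c$ replaced by
  $g_K(c)=1$.  Indeed, \eqref{eq:other} holds when all $x_k$ are small and
  positive.  On such a branch $f=f(c)g_K$.  Since $A\ne\emptyset$, we get
  $f(c)=0$, and $f$ vanishes on all these branches.
\end{proof}

We say that a wall has \emph{type I} or \emph{type II} according as the
support consists of one or two branches.  Its \emph{valency} is the
number of edges of the support at the root; by the Kirchhoff condition it
is at least two.  Being a component of $Z_c$, a wall imposes no condition
on the coordinates outside the support.  A point of a wall is
\emph{regular} if $Z$ is smooth there, $\dim\K=1$, the solution is as in
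the proposition, and \eqref{eq:other} holds on the branches outside the
support.  The other points of $Z$ lie in a subvariety of codimension at
least three.

The walls of type II supported on branches $K_1,K_2$ at $c$ are exactly
the components of
\begin{equation}
  \label{eq:typeII}
  \{D_{K_1}=D_{K_2}=0\}.
\end{equation}
Clearly such a wall lies in this set.  Conversely, on this set there are
solutions $f_1,f_2$ on $K_1^\circ,K_2^\circ$, and a combination of them
satisfies the Kirchhoff condition at $c$.  At a general point
$\partial f_j(c)\ne0$, since otherwise $Z_c$ would contain a
hypersurface.  So the combination involves both $f_1$ and $f_2$.

Next we find the conormal planes of the walls, in the coordinates $x$.
If $f$ and $g$ solve $f''+f=0$ on each edge, the quantity
\[
  B_e(f,g)=f_eg_e+f_e'g_e'
\]
is constant along $e$.  We regard $B(f,g)$ as the linear form
$\sum_eB_e(f,g)x_e$.  For a given vertex $c$, let $\Gs\supset\K$ be the
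space obtained by dropping the condition $\partial g(c)=0$.

\begin{lemma}
  \label{lem:var}
  Let $\K(z)$ be spanned by $f$, with $f(c)=0$.  Suppose that either
  \textup{(i)} $f$ vanishes at no other vertex, or \textup{(ii)} $z$ is a
  regular point of a wall of type II with root $c$.  Then $\dim\Gs=2$ and
  $g\mapsto B(f,g)$ is injective on $\Gs$.  In case \textup{(i)} it remains
  injective if only the edges at $c$ are kept.

  If $z$ is regular, the conormal plane of the wall is $B(f,\Gs)$.  If $z$
  is real, $f(c)$ has non-zero differential on $\Sigma$ at $z$.
\end{lemma}

\begin{proof}
  The space $\Gs$ is cut out by $2E-1$ conditions on $2E$ unknowns, and
  Green's identity with $f$ is a non-trivial relation among them.  Also,
  $\K$ has codimension at most one in $\Gs$.  So $\dim\Gs=2$.

  In case (i), $B_e(f,g)=f_e'(c)g_e'(c)$ with $f_e'(c)\ne0$ for each
  $e\ni c$.  If all these numbers vanish, then $g\in\K$, so $g$ is a
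  multiple of $f$, and so $g=0$.  In case (ii), $\Gs$ is spanned by the
  restrictions $f_1,f_2$ of $f$ to the two branches.  The forms
  $B(f,f_j)$ are non-zero and involve disjoint sets of edges.

  Now take a curve of solutions through $f$, and denote by a dot the
  derivatives of $x$ and of the Cauchy data along it.  On an edge $e$ the
  Wronskian of $g$ with the variation of $f$ is constant.  Allowing for
  the motion of the endpoint, this gives
  \[
    \sum_{v\in e}\big(\dot f_e'(v)g(v)-\dot f(v)g_e'(v)\big)
    =\dot x_eB_e(f,g).
  \]
  Summing over the edges, we obtain
  \[
    \sum_e\dot x_eB_e(f,g)=-\dot f(c)\,\partial g(c),\qquad g\in\Gs.
  \]
  Thus $B(f,\Gs)$ annihilates the tangent space of the wall, and $B(f,f)$
  annihilates that of $\Sigma$.  For $g\notin\K$ the form $B(f,g)$ is not
  proportional to $B(f,f)$, which gives the last assertion.
\end{proof}

A subvariety of codimension two in a torus \emph{splits} if there are
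spaces $U_1,U_2$ of linear forms, with $U_1\cap U_2=0$, such that every
conormal plane meets both of them non-trivially.  By \eqref{eq:typeII},
walls of type II split.  This property does not refer to coordinates, and
it will let us tell the two types apart.

\begin{proposition}
  \label{prop:typeI}
  Let $K$ be a branch with $m\ge3$ edges at a vertex $v$.  There is at
  most one wall of type I with root $v$ and support $K$, and it does not
  split.
\end{proposition}

\begin{proof}
  Such a wall is the product of a wall of the graph $K$ with a torus, so
  we may assume $K=G$.  Let $e_j=vw_j$, $j=1,\ldots,m$, be the edges at
  $v$, with coordinates $z_j=e^{ix_j}$.  Put $r_j=r_{w_j}$, and let $\hat z$
  be the coordinates of the connected graph $G-v$.

  For $\hat z$ in a small polydisc $\mathbb{D}$ about $0$, the amplitudes
  $\alpha_j=a_{e_j,w_j}$ determine the solution on $G-v$.  In particular
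  they determine $\beta_j=b_{e_j,w_j}$ as $\beta=S(\hat z)\alpha$, where $S$
  is holomorphic and $S(0)=\operatorname{diag}(r_j)$.  Put $b_j=b_{e_j,v}$.
  The equations for a solution with $f(v)=0$ are
  \begin{equation}
    \label{eq:star}
    \alpha_j=z_jb_j,\qquad -b_j=z_j\beta_j,\qquad \sum_jb_j=0.
  \end{equation}

  \emph{Uniqueness.}  Let $\mathcal{H}=\{b\in\C^m:\sum b_j=0\}$ and
  \[
    X=\big\{(\hat z,\alpha,b)\in\mathbb{D}\times\C^m\times\mathcal{H}:\
    \alpha_j(S\alpha)_j=-b_j^2\text{ for all }j\big\}.
  \]
  Where all coordinates of $\hat z$ and $b$ are non-zero, the formula
  $z_j=\alpha_j/b_j$ maps $X$ into $Z_v$.  By Lemma~\ref{lem:var}, a wall
  with root $v$ projects dominantly to the coordinates $\hat z$.  So an open
  part of it lies in the image of $X$, and it suffices to prove that $X$ is
  irreducible.

  If $\mathbb{D}$ is small, then $|\alpha|\le C|b|$ on $X$.  Hence
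  $X\to\mathbb{D}\times\mathcal{H}$ is a finite map.  As $X$ is defined by
  $m$ equations, each of its components maps onto
  $\mathbb{D}\times\mathcal{H}$.  Fix $b^0\in\mathcal{H}$ with non-zero
  entries.  Above $\mathbb{D}\times\{b^0\}$ there are $2^m$ sheets of smooth
  points of $X$, on which
  $\alpha_j\approx\varepsilon_jb_j^0/\sqrt{-r_j}$ with $\varepsilon_j=\pm1$.
  We must show that changing one sign $\varepsilon_j$ does not change the
  component.

  Take a shortest path in $G-v$ from $w_j$ to another of the vertices
  $w_1,\ldots,w_m$, say $w_l$.  Choose $\hat z\in\mathbb{D}$ non-zero exactly
  on this path.  The only off-diagonal entries of $S$ are then $S_{jl}$ and
  $S_{lj}$, and they are non-zero by (R1).  Let $b_j=t$ vary, compensate in
  one coordinate $b_h$ with $h\ne j,l$, and keep the other coordinates of
  $b^0$.  For $k\ne j,l$ put $\alpha_k=\varepsilon_kb_k/\sqrt{-r_k}$.  The two
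  remaining equations are
  \[
    \alpha_j=-\frac{(b_l^0)^2+S_{ll}\alpha_l^2}{S_{lj}\alpha_l},\qquad
    t^2=-\alpha_j(S_{jj}\alpha_j+S_{jl}\alpha_l).
  \]
  The last expression is a rational function of $\alpha_l$ with a simple
  zero where $\alpha_j=0$, so it is not a square.  The equations therefore
  define an irreducible curve in $X$.  It meets the sheets with all four
  choices of $(\varepsilon_j,\varepsilon_l)$, which proves irreducibility.

  \emph{No splitting.}  A minimal subtree of $G-v$ containing $w_1,w_2,w_3$
  has at least two of them, say $w_1$ and $w_2$, as boundary vertices.  So
  $G-v$ contains a path $\gamma$ from $w_2$ to $w_3$ avoiding $w_1$.

  We construct a point $z^0\in\C^\E$ whose intact edges are $e_1,e_2,e_3$
  and those of $\gamma$.  Choose any $\alpha_2,\alpha_3\ne0$, set the other
  $\alpha_j$ to zero, and take small non-zero coordinates on $\gamma$.  Put
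  $z_1^2=-1/r_1$.  For $j=2,3$ put $z_j^2=-\alpha_j/\beta_j$ and
  $b_j=\alpha_j/z_j$, choosing the roots so that $b_2+b_3\ne0$.

  By the first two equations in \eqref{eq:star}, $\Gs(z^0)$ contains an
  element $f_1$ carried by $e_1$ and an element $f_2$ carried by
  $e_2\cup\gamma\cup e_3$.  Both vanish at $v$ and have
  $\partial f_j(v)\ne0$.  They span $\Gs(z^0)$.  Indeed, by subtracting
  multiples of them from $g\in\Gs(z^0)$ we can arrange
  $g(w_1)=g_{e_2}'(v)=0$, and then $g=0$ by (R1) and (R2).  Hence $\K(z^0)$
  is spanned by a combination $f$ with both coefficients non-zero.

  Consider the set of $z\in\C^\E$ near $z^0$ which admit a non-zero
  solution vanishing at $v$.  It has codimension at most two.  Inside the
  coordinate subspace spanned by the intact edges it has codimension
  exactly two.  Indeed, a solution there is close to $f$, which forces
  $z_1^2=-1/r_1$ and determines $z_3^2$ from the other coordinates.  It
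  follows that no component of the set through $z^0$ lies in a coordinate
  hyperplane.  So $z^0$ is a limit of regular points of $Z_v$.  Their
  solutions do not vanish on $e_1$, so they belong to the wall with root
  $v$.

  By Lemma~\ref{lem:var} their conormal planes converge to the span of
  $B(f_1,f_1)$ and $B(f_2,f_2)$.  Note that $B_e(f,f)=4a_{e,u}b_{e,u}$ at
  either end $u$ of $e$.  Letting the coordinates on $\gamma$ tend to zero,
  we obtain the plane
  \[
    \operatorname{span}\big(x_1,\ r_2\alpha_2^2x_2+r_3\alpha_3^2x_3\big).
  \]
  Thus every plane in $V=\operatorname{span}(x_1,x_2,x_3)$ containing $x_1$
  is a limit of conormal planes.  By symmetry, so is every plane in $V$
  containing $x_2$.  If the wall split, one of $U_1\cap V$ and $U_2\cap V$
  would be a line lying in all these planes.  There is no such line.
\end{proof}

The map $x\mapsto-x$ takes solutions to solutions, with the same vertex
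values and opposite derivatives.  From Proposition~\ref{prop:typeI} and
\eqref{eq:typeII} we conclude:
\begin{equation}
  \label{eq:sym}
  \parbox{0.8\textwidth}{if $Y$ is a wall of valency at least three, then
    $-Y$ is either $Y$ or its translate by $\pi$ in one coordinate.}
\end{equation}

\subsection{Walls at which the number of zeros jumps}
\label{sec:visible}

Let $x$ be a point of $\Sigma\setminus Z$ with positive coordinates, and
let $\phi(x)$ be the number of zeros of its solution.  We extend $\phi$ to
all $x\in\R^\E$ lying over $\Sigma\setminus Z$ by the identity
\begin{equation}
  \label{eq:phi}
  \phi(x+2\pi\mu)=\phi(x)+2\sum_e\mu_e,\qquad \mu\in\Z^\E.
\end{equation}
The function $\phi$ is locally constant.

At a real regular point of a wall with root $c$, put
$J=\sum_{e\ni c}\sgn f_e'(c)$.  At nearby points of $\Sigma\setminus Z$, an
edge $e\ni c$ of the support has a zero close to $c$ exactly when
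$f(c)f_e'(c)<0$.  The number of all other zeros is constant; outside the
support this follows from \eqref{eq:other}.  Therefore, near this point,
\begin{equation}
  \label{eq:jump}
  \phi=\mathrm{const}-\tfrac12J\sgn f(c).
\end{equation}
On a wall of valency two, $J=0$ by the Kirchhoff condition.  We call a
wall \emph{visible} if it has a real regular point at which $J\ne0$ and
$f(c)$ has non-zero differential on $\Sigma$.

\begin{lemma}
  \label{lem:visible}
  \begin{enumerate}
  \item Every wall of type II and valency at least three is visible.
  \item Suppose that $v$ is not a cut vertex, $d_v\ge3$, and $G-v$ contains
    a cycle.  Then there is exactly one wall with root $v$, and it is
    visible.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The condition on the differential follows from Lemma~\ref{lem:var}.

  (1) Let the branches $K_1,K_2$ have $m_1\ge m_2$ edges at $c$, so that
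  $m_1\ge2$.  The positive lengths for which $1$ is the lowest eigenvalue
  of $K_j^\circ$ form a real hypersurface in $\{D_{K_j}=0\}$, on which all
  derivatives at $c$ have the same sign.  (If $K_2$ is a single edge, take
  length $\pi/2$ or $3\pi/2$, according to the wall.)  This gives a real
  manifold of dimension $E-2$ in the wall.  It contains regular points, and
  at them $|J|=m_1-m_2$.  If $m_1=m_2$, add $\pi$ to one edge of $K_1$ at
  $c$, which reverses one derivative.  At regular points of the translated
  manifold $|J|=|m_1-2\pm m_2|\ne0$.

  (2) Uniqueness is Proposition~\ref{prop:typeI}.  Let $x_1,\ldots,x_m$ be
  the coordinates of the edges at $v$.  Choose an edge $e$ on a cycle of
  $G-v$, and give all other edges of $G-v$ a small length $\epsilon$.  The
  matrix \eqref{eq:M} is $\epsilon^{-1}$ times the combinatorial Laplacian
  of these short edges, plus a matrix analytic at $\epsilon=0$.  The kernel
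  of this Laplacian is spanned by the indicators of $G-v$ and of $v$.  The
  Schur complement of $M$ on this kernel is analytic and equals
  \[
    \begin{pmatrix}
      \sum_j\cot x_j-2\tan(x_e/2) & -\sum_j\csc x_j\\
      -\sum_j\csc x_j & \sum_j\cot x_j
    \end{pmatrix}+O(\epsilon).
  \]
  Take $x_2,\ldots,x_m\in(\pi,3\pi/2)$.  Choose $x_1\in(0,\pi/2)$ and
  $x_e\in(0,\pi)$ so that the first row vanishes at $\epsilon=0$.  By the
  implicit function theorem in $(x_1,x_e)$, it can be kept zero for small
  $\epsilon>0$.  The last entry is positive, so $\dim\K=1$.  The solution
  vanishes at $v$ and equals $1+O(\epsilon)$ at the other vertices.  By
  Lemma~\ref{lem:var} this is a regular point of a wall with root $v$.  The
  derivatives at $v$ have the signs of $\sin x_j$, so $J=2-m\ne0$.
\end{proof}

Every graph with a cycle has a visible wall.  If the graph has a cut
vertex, then it has one on a cycle, and (1) applies.  Otherwise all degrees
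are at least three, and (2) applies at every vertex.

\subsection{The nodal count determines the visible walls}
\label{sec:match}

We now begin the proof of Theorem~\ref{thm:main}.  Assume from here on that
the set \eqref{eq:set} has lower density zero.  Rescale $\Gamma'$, together
with its potential, so that the total lengths are equal.  We must prove
that the graphs are isometric.  Objects belonging to $\Gamma'$ carry a
prime.

Let $\omega=(\omega_1,\ldots,\omega_p)$ be a basis of the additive group
generated by the edge lengths of both graphs.  We now use $x_e$ and $x_e'$
to denote the integer linear forms on $\C^p$ defined by
\[
  x_e(\omega)=L_e,\qquad x_e'(\omega)=L_e'.
\]
By Assumption~\ref{ass}, each of the two families is linearly independent.
Together they span all linear forms, and
\[
  \tau:=\sum_{e\in\E}x_e=\sum_{e\in\E'}x_e'.
\]
Our goal is an isomorphism $G\to G'$ which preserves the forms.

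The maps $x$ and $x'$ are surjective homomorphisms from
$\T=\C^p/2\pi\Z^p$ to the two edge tori.  A \emph{lifted wall} is a
component of the preimage of a wall in $\T$.  The lifts of one wall are
translates of each other by torsion points, and each contains real points
above every real point of the wall.

\begin{proposition}
  \label{prop:match}
  Every lift of a visible wall of $G$ is a lift of a wall of $G'$ of
  valency at least three.  The same holds with $G$ and $G'$ exchanged.
\end{proposition}

\begin{proof}
  \emph{Step 1: interpolating the nodal count.}  Let $k_n^2$ be the
  eigenvalues of the Laplacian on $\Gamma$.  For $x\in\R^\E$ let
  $\theta_j\in[0,2\pi)$ be the eigenphases of $U$, and put
  \[
    N(x)=\frac1\pi\sum_ex_e-\frac1{2\pi}\sum_j\theta_j+\mathrm{const}.
  \]
  Since $\det U=\pm\prod z_e^2$, this function is locally constant off
  $\Sigma$.  Along lines in the direction $L$ it is right-continuous and
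  increases by $\dim\K$ at each point of $\Sigma$.  We fix the constant so
  that $N(kL)=\#\{n:k_n\le k\}$ for $k>0$.  Then $N$ takes integer values
  and obeys the same rule \eqref{eq:phi} as $\phi$.

  For $n\in\Z$ and $y\in\R^p$ define
  \[
    t_n(y)=\min\{t:\ N(x(y+t\omega))\ge n\},\qquad
    X_n(y)=y+t_n(y)\omega.
  \]
  These functions are continuous, because the lines meet $\Sigma$ in
  discrete sets.  On the open set where $x(X_n(y))\notin Z$, put
  \[
    F_n(y)=\phi\big(x(X_n(y))\big)+1-\ell.
  \]
  This function is locally constant, and its domain is dense because $Z$
  has codimension two.  For $t\in\R$ and $\mu\in\Z^p$ with $\tau(\mu)$
  large we have
  \[
    X_n(t\omega-2\pi\mu)=k_{n+2\tau(\mu)}\,\omega-2\pi\mu.
  \]
  Let $D$ be a closed ball in the domain of $F_n$.  If
  $t\omega-2\pi\mu\in D$ and $t$ is large, then the index $n+2\tau(\mu)$ is
  generic and, by \eqref{eq:euler} and \eqref{eq:phi},
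  \begin{equation}
    \label{eq:sample}
    \nu_{n+2\tau(\mu)}=F_n(t\omega-2\pi\mu)+2\tau(\mu).
  \end{equation}
  When the potential is not zero, we use Lemma~\ref{lem:pot} here.

  The same formula, with the same $\tau$, holds for $\Gamma'$.  Suppose that
  $F_n\ne F_n'$ on a closed ball $D$ in their common domain.  The line
  $t\omega$ is equidistributed modulo $2\pi\Z^p$.  So for large $T$ there
  are at least $cT$ vectors $\mu$, with $c>0$, such that
  $t\omega-2\pi\mu\in D$ for some $t\in[0,T]$.  For them
  $2\pi\tau(\mu)=t\tau(\omega)+O(1)$, and each value of $\tau(\mu)$ occurs a
  bounded number of times.  By \eqref{eq:sample} the set \eqref{eq:set}
  would have positive lower density.  Hence $F_n=F_n'$ wherever both are
  defined.

  \emph{Step 2: matching the jumps.}  Let $W$ be a lift of a visible wall,
  and let $y^0\in\R^p$ be a point of $W$ above a real regular point as in
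  the definition of visibility.  Put $n=N(x(y^0))$.  Near $y^0$ the real
  points of $W$ form a manifold $W_\R$ of dimension $p-2$, which embeds in
  $\R^p/\R\omega$.  By \eqref{eq:jump}, $F_n$ takes two different values on
  open sets accumulating at each $y\in W_\R$.  So does $F_n'$, and
  therefore $x'(X_n'(y))\in Z'$.  In particular $Z'\ne\emptyset$, so $G'$ has
  more than one edge.

  The real points above the non-regular part of $Z'$ form a set of
  dimension at most $p-3$.  So we can choose $y\in W_\R$ for which
  $x'(X_n'(y))$ is regular.  Let $W'$ be the lifted wall through $X_n'(y)$.
  By \eqref{eq:jump} we have $J'\ne0$, so its valency is at least three.  The
  function $s=t_n'$ is analytic near $y$, by transversality.  By analytic
  continuation from $W_\R$,
  \begin{equation}
    \label{eq:slide}
    y'=y+s(y)\omega\in W'
  \end{equation}
  for all $y$ in a connected open piece of the complex variety $W$.

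  \emph{Step 3: $s$ is constant.}  Consider functions on this piece modulo
  constants.  Let $V$ be the $\Q$-span of $y_1,\ldots,y_p$ and let
  $\rho_0=\dim V$.  The functions $e^{iy_j}$ have transcendence degree $p-2$,
  and the Jacobian of the $y_j$ has rank $p-2$.  By Theorem~\ref{thm:ax}, a
  basis of $V$ is algebraically independent.  In particular it is linearly
  independent over $\C$ modulo constants.

  Suppose $s$ is not constant.  The $\Q$-span of
  $\omega_1s,\ldots,\omega_ps$ has dimension $p$.  Its elements are
  proportional over $\C$, so it meets $V$ in a space of dimension
  $\kappa\le1$.  Hence the coordinates of $y$ and $y'$ span a $\Q$-space of
  dimension $\rho_0+p-\kappa$.  They generate a field of transcendence degree
  at most $\rho_0+1-\kappa$.  By \eqref{eq:slide}, the functions $e^{iy_j}$
  and $e^{iy_j'}$ generate a field of transcendence degree at most $2(p-2)$.
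  Theorem~\ref{thm:ax} gives
  \[
    (\rho_0+1-\kappa)+2(p-2)\ge(\rho_0+p-\kappa)+(p-2),
  \]
  which is false.  So $s$ is a real constant and $W'=W+s\omega$.

  \emph{Step 4: $s=0$.}  By \eqref{eq:sym}, $-W$ and $-W'$ are translates of
  $W$ and $W'$ by torsion points.  Hence $W$ is invariant under translation by
  $2s\omega$ plus a torsion point.  The stabilizer of $W$ is an algebraic
  subgroup of $\T$ of codimension at least two.  So there are independent
  integer forms $\xi_1,\xi_2$ with $s\xi_j(\omega)\in\pi\Q$.  The ratio
  $\xi_1(\omega)/\xi_2(\omega)$ is irrational, and therefore $s=0$.
\end{proof}

Since $G$ has a visible wall, $G'$ has a wall of valency at least three, and
hence a cycle.  The roles of the two graphs are now symmetric.  The next
lemma will be used to recognize their edges.

\begin{lemma}
  \label{lem:compare}
  Take the polynomials of two graphs as in Lemma~\ref{lem:poly}(1).
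  Substitute $z_e=\zeta_ee^{i\xi_e}$ in the first and
  $z_e=\zeta_e'e^{i\xi_e'}$ in the second, where $\{\xi_e\}$ and $\{\xi_e'\}$
  are two independent families of integer forms on a torus and the
  $\zeta$'s are non-zero constants.  Suppose the resulting functions have
  the same zeros.  Suppose also that either all the forms are positive on some
  real vector, or $\sum\xi_e=\sum\xi_e'$.  Then the functions are equal, and
  the two families of forms coincide.
\end{lemma}

\begin{proof}
  Both functions are square-free Laurent polynomials, so they differ by a
  monomial factor, and their Newton polytopes are translates of each other.
  In the first case $0$ is the unique point of each polytope which is least
  on the given vector.  In the second case the polytopes have the same
  centre.  So the polytopes coincide, and since the constant terms are $1$, so
  do the functions.  Comparing the cones at $0$, we find
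  $\xi_e'=\rho_e\xi_e$ after relabelling.  Comparing the centres gives
  $\rho_e=1$.
\end{proof}

\subsection{Graphs with a cut vertex}
\label{sec:cut}

For a branch $K$ let $U_K$ be the complex span of the forms of its edges.  We
regard $D_K$ as a function on $\T$.  If $K$ has more than one edge, this
function is irreducible.  Indeed, every finite covering of a torus is covered
by an $N$-th power map, so Lemma~\ref{lem:poly}(2) applies.  The same is true
on any coset of a subtorus on which the forms of $K$ remain independent.

\begin{lemma}
  \label{lem:branch}
  Let $K_1,K_2$ be branches at a vertex $v$ of $G$, with $K_1$ having at least
  two edges at $v$.  Then there are branches $K_1',K_2'$ at a vertex $v'$ of
  $G'$ with the following properties.
  \begin{enumerate}
  \item If $K_2$ has more than one edge, there are isomorphisms
    $K_j\to K_j'$ which take $v$ to $v'$ and preserve the forms.
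  \item If $K_2$ is a single edge $e$, then $K_2'$ is a single edge with the
    same form, $K_1'$ has at least two edges at $v'$, and
    \[
      U_{K_1}+\C x_e=U_{K_1'}+\C x_e.
    \]
    Moreover, $D_{K_1}$ and $D_{K_1'}$ have the same zeros on some component
    of $\{\cos x_e=0\}\subset\T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $W$ be a component of $\{D_{K_1}=D_{K_2}=0\}\subset\T$.  By
  Lemma~\ref{lem:visible} and Proposition~\ref{prop:match}, $W$ is a lifted
  wall of $G'$ of valency at least three.  It splits, so by
  Proposition~\ref{prop:typeI} it has type II.  Let $K_1',K_2'$ be its
  branches.

  The general conormal plane of $W$ is $l_1\oplus l_2$, where the lines
  $l_j\subset U_{K_j}$ are conormal to $\{D_{K_j}=0\}$ and vary independently,
  each in an irreducible family.  The lines $l_j$ span $U_{K_j}$, because the
  Newton polytope of $D_{K_j}$ has full dimension.  In particular $l_j$ is
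  constant only if $K_j$ is a single edge.

  Consider the lines which lie in two different general conormal planes.  If
  both branches have more than one edge, these lines form two irreducible
  families, which span $U_{K_1}$ and $U_{K_2}$.  If $K_2$ is a single edge $e$,
  the only such line is $\C x_e$.  The same description applies to $G'$.

  In case (1) we get $U_{K_j}=U_{K_j'}$ after renumbering.  Divide $\T$ by the
  subtorus annihilated by $U_{K_j}$.  The image of $W$ is a hypersurface on
  which the irreducible functions $D_{K_j}$ and $D_{K_j'}$ both vanish, so they
  have the same zeros.  All forms are positive at $\omega$.  By
  Lemmas~\ref{lem:compare} and~\ref{lem:poly}(2), the graphs $K_j^\circ$ and
  $K_j'^\circ$ are isomorphic, with the same forms and boundary conditions.
  Gluing the Dirichlet vertices recovers the branches.

  In case (2), $K_2'$ is an edge $e'$ with $x_{e'}'=\rho x_e$, $\rho>0$.  This
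  proportionality determines $e'$, which therefore does not depend on $W$.
  Every component of $\{\cos x_e=0\}$ contains some $W$.  So $\cos x_e=0$
  implies $\cos\rho x_e=0$, and $\rho$ is an integer.  Since the valency is at
  least three, $K_1'$ has at least two edges at $v'$.  Exchanging the graphs,
  we see that $1/\rho$ is an integer too, so $\rho=1$.  Both sides of the
  displayed equality are the span of all conormal planes.  Finally, $W$ is a
  hypersurface in a component of $\{\cos x_e=0\}$.  On that component
  $D_{K_1}$ and $D_{K_1'}$ are irreducible and vanish on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when one of the graphs has a
  cut vertex]
  We may assume that $G$ has a cut vertex, and hence a cut vertex $v$ lying on
  a cycle.  Let $K_1,\ldots,K_r$ be the branches at $v$, with $K=K_1$ having at
  least two edges at $v$.  We apply Lemma~\ref{lem:branch} to each pair
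  $K,K_j$, $j\ge2$, and denote by $K'(j)$ the branch matched with $K$.

  Suppose first that some $K_j$, $j\ge2$, has more than one edge.  Then $K$ is
  isomorphic to a branch $K'$ of $G'$ with the same forms.  Since the forms of
  $G'$ are independent, Lemma~\ref{lem:branch} gives $K'(j)=K'$ for all $j$.
  So all the branches at $v$ are matched isomorphically with branches at one
  vertex of $G'$.  The total lengths are equal, and we are done.

  Suppose now that $K_2,\ldots,K_r$ are single edges $e_2,\ldots,e_r$.  They
  are matched with edges $e_j'$ having the same forms.  By
  Lemma~\ref{lem:branch}(2), $K'(j)$ contains none of $e_2',\ldots,e_r'$, and
  its forms together with theirs span a space containing $\tau$.  So $K'(j)$
  consists of all the other edges of $G'$.  Hence $K'=K'(j)$ and the vertex
  $v'$ do not depend on $j$, and the forms of $K$ and of $K'$ have equal sums.

  Put $e=e_2$ and apply Lemma~\ref{lem:compare} on the component of
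  $\{\cos x_e=0\}$ given by Lemma~\ref{lem:branch}.  It labels the edges of $G'$
  by those of $G$ in such a way that
  \begin{equation}
    \label{eq:shear}
    x_k'=x_k+c_kx_e,\qquad c_k=0\ \text{ for }k\notin K,\qquad
    \sum_kc_k=0,
  \end{equation}
  with rational $c_k$.  By Lemma~\ref{lem:poly}(2), this labelling identifies
  $K^\circ$ with $K'^\circ$, apart from the boundary conditions.  If all $c_k$
  vanish, the polynomials $D_K$ and $D_{K'}$ are equal, the boundary conditions
  agree too, and the proof is complete.  It remains to show that $c=0$.

  If $r\ge3$, then
  $U_{K'}\subset(U_K+\C x_{e_2})\cap(U_K+\C x_{e_3})=U_K$, so $c=0$.

  Let $r=2$, and suppose that $G$ has a second cut vertex on a cycle.  We may
  assume that the argument at that vertex also leads to \eqref{eq:shear}, with
  an edge $\hat e\ne e$ in place of $e$.  Then each $x_k'$ equals an edge form of
  $G$ modulo $x_{\hat e}$.  This forces $c_k=0$ for $k\ne\hat e$, and the sum in
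  \eqref{eq:shear} gives $c_{\hat e}=0$.  By symmetry we are also done if $G'$
  has two cut vertices on cycles.

  In the remaining case $K$ and $K'$ are $2$-connected.  All boundary vertices
  of $K^\circ$ and $K'^\circ$ are then copies of $v$ and $v'$, so our labelling
  identifies $G'$ with $G$.  Take a vertex $u\ne v$ of $K$.  The support of
  every wall of $G$ contains $K$, so every wall in $Z_u$ has root $u$.  The
  graph $K-u$ contains a cycle, since all its vertices except $v$ have degree
  at least two.  By Lemma~\ref{lem:visible}, $Z_u$ is a visible wall.  By
  Proposition~\ref{prop:match}, $x\in Z_u$ implies $P_G(e^{ix'})=0$.

  Let $C$ be a cycle through $v$.  If $x_k=0$ for all $k\in C$, there is a
  solution with zero vertex values and unit derivative along $C$, so
  $x\in Z_u$.  Consequently $P_G$ vanishes whenever
  \[
    z_e=e^{it},\qquad z_k=e^{ic_kt}\quad(k\in C),\qquad t\in\R,
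  \]
  whatever the other coordinates are.  Set these to zero and take a solution
  $f\ne0$.  In the imaginary part of
  $\sum_w\overline{f(w)}\,\partial f(w)=0$, the intact edges contribute nothing,
  and each end $w$ of an open edge contributes $|f(w)|^2$.  So $f$ vanishes at
  all ends of open edges, and in particular at all vertices of $C$ other than
  $v$.

  Along $C$, from $v$ back to $v$, the solution is therefore a single sine wave.
  It is non-zero, since otherwise $f=0$ by (R1).  For an edge $k\in C$ not at $v$
  we get $\sin c_kt=0$ for all $t$, so $c_k=0$.  For the edges $a,b\in C$ at $v$,
  continuity gives $\sin c_at=-\sin c_bt$, so $c_b=-c_a$.  Their contributions
  to $\partial f(v)$ then cancel, and $f_e'(v)=0$.  If $\sin t\ne0$, this forces
  $f=0$ on $e$, and so $f(v)=0$ and $\sin c_at=0$.  Hence $c_a=c_b=0$.  Every
  edge of $K$ lies on a cycle through $v$, and thus $c=0$.
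\end{proof}

\subsection{Graphs without cut vertices}
\label{sec:nocut}

Suppose now that neither graph has a cut vertex.  Then all degrees are at least
three and there are no bridges.  By Proposition~\ref{prop:class} and
Lemma~\ref{lem:visible}, the walls are exactly the sets $Z_v$, and all of them are
visible.

\begin{lemma}
  \label{lem:axis}
  The closure of $Z_v$ in $\C^\E$ meets the $z_e$-axis if and only if $v$ is not
  an end of $e$.  In particular, $Z_u$ is not a translate of $Z_v$ for $u\ne v$.
\end{lemma}

\begin{proof}
  If $v$ is an end of $e$, then by (R1) and (R2) no non-zero solution on the axis
  vanishes at $v$.  Otherwise let $o$ be a root of \eqref{eq:axis} on the axis.
  It is a simple root.  So near $o$ the hypersurface $\{P_G=0\}$ is parametrized
  by $(z_k)_{k\ne e}$, and $\K$ is spanned by a holomorphic solution $f$.  The
  function $f(v)$ vanishes at $o$ by (R2).

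  For each $k\ne e$ there is a path which avoids $k$, starts at $v$ and has $e$ as
  its last edge.  Where exactly the edges of this path are intact, $f(v)\ne0$ by
  (R1) and (R2).  So no component of $\{f(v)=0\}$ is a coordinate hyperplane, and
  $o$ is a limit of points of $Z_v$.

  Translations of the torus preserve the axes, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for graphs without cut vertices]
  By Proposition~\ref{prop:match}, each lift of $Z_v$ is a lift of some
  $Z'_{v'}$.  The lifts of $Z_v$ are translates of one another, so by
  Lemma~\ref{lem:axis} the vertex $v'$ is the same for all of them.  By symmetry we
  obtain a bijection $v\mapsto v'$ such that
  \begin{equation}
    \label{eq:samewalls}
    x(y)\in Z_v\iff x'(y)\in Z'_{v'},\qquad y\in\C^p.
  \end{equation}
  In particular, the analytic set
  \[
    I=\{y\in\C^p:\ x(y)\in Z_v\text{ for all }v\}
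  \]
  is the same for both graphs.  It consists of the preimage of $\Sigma_2$ and of
  the points which have a non-zero solution vanishing at all vertices.  The
  support of such a solution contains a cycle, and $\sin x_e=0$ on the support.
  Near the origin, the points of the second kind therefore form the union of the
  subspaces
  \[
    T_C=\{y:\ x_e(y)=0\text{ for all }e\in C\}\subset I,
  \]
  where $C$ runs over the cycles of $G$.

  On $T_C$, a solution has the same value at all vertices of $C$, and it induces a
  solution on $G/C$.  Conversely, a solution on $G/C$ determines the derivatives
  along $C$ up to an additive constant.  Hence
  \[
    \dim\K_G=1+\dim\K_{G/C}\qquad\text{on }T_C.
  \]
  Let $C$ have at least four edges.  At a point of $T_C$ with $P_{G/C}=0$, the set
  $I$ has codimension at most three, by Lemma~\ref{lem:codim}.  Near a point of
  $T_C$ with $P_{G/C}\ne0$, we have $I=T_C$.  Indeed, at nearby points of $I$ the
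  solution is unique, vanishes at all vertices, and is non-zero on every edge of
  $C$.  Thus
  \begin{equation}
    \label{eq:contract}
    \{P_{G/C}=0\}=\{y\in T_C:\ I\text{ has codimension at most }3\text{ at }y\}.
  \end{equation}

  Now use the description of $I$ in terms of $G'$.  Take a point of $T_C$ near the
  origin with $P_{G/C}\ne0$.  There $I=T_C$ has codimension at least four, so by
  Lemma~\ref{lem:codim} the point does not lie above $\Sigma_2'$.  It therefore lies
  in $T'_{C'}$ for a cycle $C'$ of $G'$.  As there are finitely many cycles, we get
  $T_C\subset T'_{C'}\subset I$ for some $C'$, and so $T_C=T'_{C'}$.  In particular
  $C'$ has as many edges as $C$.

  By \eqref{eq:contract}, $P_{G/C}$ and $P_{G'/C'}$ have the same zeros on $T_C$.
  The contracted graphs have no vertices of degree two, and the forms of each sum
  to $\tau|_{T_C}$.  By Lemma~\ref{lem:compare},
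  \begin{equation}
    \label{eq:restr}
    \{x_e|_{T_C}:\ e\notin C\}=\{x_e'|_{T_C}:\ e\notin C'\}.
  \end{equation}

  Every edge $e$ is avoided by some cycle with at least four edges.  Otherwise all
  blocks of the graph obtained by deleting $e$ would be edges or triangles.  That
  graph has minimal degree at least two, so its end blocks would be triangles, and
  it would have at least three vertices of degree two.  But only the ends of $e$
  can have degree two.

  By \eqref{eq:restr} the families $\{x_e\}$ and $\{x_e'\}$ have the same common
  kernel.  Together they span all forms, so each of them is a basis.  The vectors
  of the dual basis of $\{x_e\}$ with $e\notin C$ lie in $T_C$ and are dual to the
  restricted forms.  By \eqref{eq:restr} they belong to the dual basis of
  $\{x_e'\}$.  Varying $C$, we see that the dual bases coincide.  So $x_e=x_e'$ for
  all $e$ after relabelling.

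  Now \eqref{eq:samewalls} says that $Z_v=Z'_{v'}$.  By Lemma~\ref{lem:axis}, the
  vertices $v$ and $v'$ are incident to the same edges.  The graphs are therefore
  isometric.
\end{proof}

\subsection{A graph with multiple edges whose shape cannot be counted}

Simplicity cannot be dropped from Assumption~\ref{ass}.  Consider two vertices
joined by three edges, so that $\ell=2$.  Band, Berkolaiko and Weyand \cite{BBW15}
showed that on this graph, for generic $n\ge2$, the number $\phi_n-(n-1)$ takes
neither of its extreme values $0$ and $\ell$.  Hence $\phi_n=n$, and by
\eqref{eq:euler}
\[
  \nu_n=n-1
\]
for all large generic $n$, whatever the three lengths are.  As on a tree, the nodal
count does not depend on the lengths.  We do not know the full list of graphs with
loops or multiple edges for which Theorem~\ref{thm:main} fails.

\appendix

\section{Bounded potentials}

Let $\Gamma$ satisfy Assumption~\ref{ass} and let $k_n^2$ be the eigenvalues of its
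Laplacian.  The following routine estimate was used in \eqref{eq:sample}.

\begin{lemma}
  \label{lem:pot}
  Let $\mathcal{C}$ be a compact set of real points of $\Sigma\setminus Z$.  For all
  sufficiently large $n$ with $e^{ik_nL}\in\mathcal{C}$, the index $n$ is generic for
  $H$ and $\phi_n=\phi(k_nL)$.
\end{lemma}

\begin{proof}
  On $\mathcal{C}$ we have $\dim\K=1$.  By compactness, $|k_{n\pm1}-k_n|$ is bounded
  below for the indices in question.  By the min-max principle,
  $|\lambda_j-k_j^2|\le\|q\|_\infty$ for all $j$.  So $\lambda_n$ is simple when $n$ is
  large.

  Let $\psi$ be its eigenfunction, written in the variable $s$ equal to $k_n$ times
  the distance along the edge.  Normalize it so that its Cauchy data have norm one.
  It satisfies $\psi''+\psi=O(k_n^{-2})\psi$ on intervals of length $O(k_n)$.  By
  variation of constants, on each edge it is within $O(k_n^{-1})$, in the $C^1$ norm,
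  of a solution of $f''+f=0$.  Its amplitudes therefore satisfy
  \[
    \big(I-U(e^{ik_nL})\big)a=O(k_n^{-1}).
  \]
  The non-zero singular values of $I-U$ are bounded below on $\mathcal{C}$.  Hence
  $\psi$ is within $O(k_n^{-1})$, in $C^1$, of a normalized real solution $f$ at
  $k_nL$.  The vertex values of $f$, and so its amplitudes on all edges, are bounded
  away from zero on $\mathcal{C}$.  It follows that $\psi$ vanishes at no vertex and
  has the same number of zeros as $f$ on each edge.
\end{proof}

\end{document}
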